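\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HMF}{HMF}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathbf{D}}
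\newcommand{\Dqc}{\mathbf{D}_{\mathrm{qc}}}
\newcommand{\LG}{\mathcal{LG}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\dx}{\underline{\mathrm{d}x}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bZ}{\mathbb{Z}}

\title{Adjunctions and supports in Landau-Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which defects between Landau-Ginzburg models have adjoints. The models are arbitrary functions on smooth schemes over an arbitrary commutative ring, and the defects may have infinite rank. A defect has a right (left) adjoint if and only if it is locally a summand of a finite-rank matrix factorisation and its support is proper over the target (source). For polynomials, the residue formulas of Carqueville and Murfet hold whenever the adjoint exists, with a different choice of denominators. We also prove pivotality, and we find the exact condition on a model under which all its finite-rank defects have adjoints after every base change.
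\end{abstract}

\maketitle

\section{Introduction}

A Landau-Ginzburg model is a smooth space with a function on it, and a defect between two models is a matrix factorisation of the difference of the two functions. Defects can be fused, which makes them the $1$-morphisms of a bicategory. In topological field theory one also needs to bend defect lines and reverse their orientation, and in the bicategory this means passing to adjoints. Quantum dimensions and the action of defects on bulk fields are both defined by this operation.

Carqueville and Murfet \cite[Theorem 6.11]{CM} proved that adjoints exist in their bicategory $\LG_k$ over a commutative ring $k$, and they computed the adjunction maps. The objects of $\LG_k$ are polynomials $W\in k[x_1,\dots,x_n]$ whose partial derivatives form a quasi-regular sequence, with Koszul homology only in degree zero, such that $k[x]/(\partial W)$ is free of finite rank over $k$. The $1$-morphisms are summands of finite-rank matrix factorisations. These hypotheses exclude non-isolated critical points and all spaces other than $\bA^n$. Over $\bZ$ they exclude even $W=x^2$.

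In this paper we remove the hypotheses and replace the existence theorem by a necessary and sufficient condition. We work in a bicategory $\LG^\infty_k$ whose objects are all pairs $(M,W)$, with $M$ a smooth, separated, quasi-compact $k$-scheme and $W$ any function on $M$. A $1$-morphism $X:(M,W)\to(N,V)$ is a factorisation of $V-W$ on $M\times N$, of any rank. We call $X$ \emph{perfect} if it is locally a summand, up to homotopy, of a finite-rank matrix factorisation. Its \emph{support} is the set of points at which its fibre is not contractible. Our main result, Theorem~\ref{thm:main}, is that
\begin{equation}\label{eq:main}
\begin{aligned}
X \text{ has a right adjoint}\ &\Longleftrightarrow\ X \text{ is perfect and } \supp X\to N \text{ is proper},\\
X \text{ has a left adjoint}\ &\Longleftrightarrow\ X \text{ is perfect and } \supp X\to M \text{ is proper}.
\end{aligned}
\end{equation}
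The adjoints are $X^\dagger=\Omega_M\otimes X^\vee$ and ${}^\dagger X=X^\vee\otimes\Omega_N$, where $\Omega_M=\omega_{M/k}[\dim M]$. Nothing is assumed about $k$, $W$ or $V$.

For polynomials $W\in k[x]$ and $V\in k[z]$ the criterion is elementary. A finite-rank matrix factorisation $X$ of $V-W$ has a right adjoint exactly when there are $f_1,\dots,f_n$ acting null-homotopically on $X$ such that $k[x,z]/(f)$ is finite over $k[z]$. If $\lambda_i$ is a null-homotopy for $f_i$, the evaluation map is given by
\begin{equation}\label{eq:introev}
\eta\otimes\nu\longmapsto(-1)^{n+n|\eta|}\Res_{k[x,z]/k[z]}\left[\frac{\str(\lambda_1\cdots\lambda_n\circ\eta\circ\nu)\,\dx}{f_1,\dots,f_n}\right],
\end{equation}
and the coevaluation map is given by the formula of \cite{CM} without change (Theorem~\ref{thm:residue}). The theorem of Carqueville and Murfet is the case $f_i=\partial_{x_i}W$.

We give two applications. First, the defects with both adjoints form the largest sub-bicategory of $\LG_k^\infty$ with adjoints, and this bicategory is pivotal up to the twists $\Omega_M$ (Proposition~\ref{prop:pivotal}). Second, we find the optimal form of the hypothesis on objects. All perfect defects out of $(M,W)$ have right adjoints, after every base change, if and only if
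\[
W:\Crit(W)\lto\bA^1_k
\]
is proper (Theorem~\ref{thm:objects}). For a polynomial this says that $k[x]/(\partial W)$ is finite over $k[W]$. It need not be finite over $k$, as $x^3+y^5$ over $\bZ$ shows.

Several earlier results are close to ours. Dyckerhoff \cite{Dyc} showed that matrix factorisations of an isolated singularity form a smooth and proper dg category. In characteristic zero, Lin and Pomerleano \cite{LP} and Preygel \cite{Pre} extended this to proper critical loci and described functors by kernels. In that setting adjoints then exist for abstract reasons. Preygel also treats orbifolds, which we do not. On noetherian schemes, pushforward of factorisations with proper support is studied in \cite{PV,EP}, and Grothendieck duality for factorisations in \cite{EP}. For ordinary derived categories, adjoints of kernels are constructed in \cite{CW,AL,Riz}. Residues with general null-homotopic denominators appear in \cite{Mur,DM}. To our knowledge, the equivalences \eqref{eq:main} are new, as is the existence of adjoints over a general ring without a hypothesis on the critical loci.

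Our proof does not use Atiyah classes. We rewrite the Zorro moves on $M\times M\times N$ as the duality identities for $X$ under the ordinary tensor product on $M\times N$. The remaining input is a statement about uncurved complexes, namely that the residue of the class of the diagonal is $1$. For this we adapt an argument of Verdier \cite{Ver}.

\medskip

Section~\ref{sec:background} sets up the bicategory, with the homological details deferred to Appendix~\ref{app}. Section~\ref{sec:finite} characterises perfect factorisations. The adjunction maps are constructed in Section~\ref{sec:evcoev}, and the main theorem is proved in Section~\ref{sec:zorro}. Section~\ref{sec:residues} derives the formulas for polynomials, and Sections~\ref{sec:pivotal} and~\ref{sec:critical} contain the applications.

\section{Background}\label{sec:background}

We fix a commutative ring $k$. All schemes are quasi-compact separated $k$-schemes, and products are taken over $k$. Functors between derived categories are derived, and we often omit pullbacks along projections. Signs follow the Koszul rule.

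\subsection{Factorisations}

Call a quasi-coherent sheaf on a scheme $T$ \emph{admissible} if its sections over each affine open $\Spec A$ have finite projective dimension over $A$. A \emph{factorisation} of $U\in\Gamma(T,\cO)$ is a $\bZ_2$-graded admissible sheaf $X$ with an odd endomorphism $d$ such that $d^2=U$. It is \emph{null} if the complex $\Hom_A(P,X(\Spec A))$ is acyclic for every affine open $\Spec A$ and every factorisation $P$ of $U$ by projective $A$-modules. We write $\D(T,U)$ for the Verdier quotient of the homotopy category of factorisations by the null objects. This is a variant of the derived categories of \cite{Orl,EP}, chosen so that no noetherian hypothesis is needed.

A \emph{matrix factorisation} over a ring $A$ is a factorisation by free modules of any rank. Their homotopy category is $\HMF(A,U)$. It has coproducts and is therefore idempotent complete \cite{BN}. The following properties are proved in Appendix~\ref{app}.

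\begin{proposition}\label{prop:functors}
\begin{enumerate}
\item The totalisation of a bounded exact complex of factorisations is null, and being null is a local property. Moreover $\D(\Spec A,U)\simeq\HMF(A,U)$.
\item There are tensor products $\D(T,U)\times\D(T,U')\to\D(T,U+U')$, which are associative, symmetric and unital. There are compatible pullbacks along all morphisms.
\item If $f:T'\to T$ is smooth or is a section of a smooth morphism, then $f^*$ has a right adjoint $f_*:\D(T',f^*U)\to\D(T,U)$. It satisfies the projection formula and Tor-independent base change.
\item The bounded complexes of admissible sheaves span a full triangulated subcategory of $\Dqc(T)$ containing the perfect complexes. Reducing degrees modulo $2$ defines a triangulated functor from it to $\D(T,0)$, compatible with (ii) and (iii).
\end{enumerate}
\end{proposition}

We use the functor in (iv) without notation. Tensoring with the \v{C}ech resolution of $\cO$ gives \v{C}ech resolutions and Mayer-Vietoris sequences in $\D(T,U)$.

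Let $t_1,\dots,t_r$ be a sequence in a ring $A$ whose Koszul complex resolves $A/(t)$, and let $w_1,\dots,w_r\in A$. The \emph{Koszul factorisation} $K_w$ of $\sum t_iw_i$ is the exterior algebra over $A$ on odd symbols $\theta_1,\dots,\theta_r$, with differential $\sum_i(t_i\theta_i^*+w_i\theta_i)$. Here $\theta_i^*$ is contraction and $\theta_i$ is left multiplication. The fibre of $K_w$ at a point is contractible unless all $t_i$ and $w_i$ vanish there.

\begin{lemma}\label{lem:koszul}
For a flat factorisation $B$, the projection $K_w\otimes B\to B/(t)B$ has null cone.
\end{lemma}

\begin{proof}
Apply $\Hom(P,-)$ to the cone, with $P$ projective, and grade by $\theta$-degree, placing $B/(t)B$ in degree $-1$. The grading is bounded. The differential is an exact differential of degree $-1$ plus terms of degree at least $0$. So the lowest component of a cycle can be removed by subtracting a boundary. Repeating this shows that every cycle is a boundary.
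\end{proof}

\subsection{Bicategory of Landau-Ginzburg models}\label{sec:bicat}

The objects of $\LG_k^\infty$ are the pairs $(M,W)$ with $M$ smooth over $k$ and $W\in\Gamma(M,\cO)$. We put $\Omega_M=\omega_{M/k}[n]$, where $n$ is the (locally constant) relative dimension. The category of $1$-morphisms $(M,W)\to(N,V)$ is $\D(M\times N,V-W)$. For $X:M\to N$ and $Y:N\to L$ we set
\[
Y*X=\pi_*(Y\otimes X),\qquad \Delta_M=\delta_*\cO_M ,
\]
where $\pi:M\times N\times L\to M\times L$ is the projection and $\delta$ is the diagonal.

The coherence data are best described by a universal property. Given $X_i:M_{i-1}\to M_i$ and $Z:M_0\to M_r$, a \emph{cell} from $Z$ to the string $(X_r,\dots,X_1)$ is a morphism
\[
Z\lto X_r\otimes\dots\otimes X_1\qquad\text{on } M_0\times\dots\times M_r .
\]
For $r=0$ this means a morphism $\delta^*Z\to\cO$. Cells are substituted into one another by pullback, tensor product and composition. The counits of $\pi^*\dashv\pi_*$ and $\delta^*\dashv\delta_*$ are cells from $Y*X$ to $(Y,X)$ and from $\Delta_M$ to the empty string. By base change and the projection formula, substituting one of these at any place in a string induces a bijection on cells. Hence the $2$-morphisms into an iterated composite, with any bracketing and any units inserted, are identified with the cells into the underlying string. This defines the associators and unitors, and the coherence axioms follow by uniqueness, as in \cite{Her}.

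For affine spaces, composition is the tensor product over the middle polynomial ring, and Lemma~\ref{lem:koszul} identifies $\Delta_M$ with the Koszul unit of \cite{CM}. So $\LG_k$ is a sub-bicategory of $\LG_k^\infty$ with the same $2$-morphisms.

An adjunction $X\dashv G$ consists of $\coev:\Delta_M\to G*X$ and $\ev:X*G\to\Delta_N$ such that the two \emph{Zorro maps} $X\to X*G*X\to X$ and $G\to G*X*G\to G$ are identities. If the first is the identity then the second is idempotent, so it is the identity as soon as it is invertible.

A $1$-morphism $(M,W)\to(N,V)$ is also a $1$-morphism $(N,-V)\to(M,-W)$. This \emph{transposition} reverses composition and exchanges left and right adjoints.

\subsection{Perfect complexes}

A closed subset of $M\times T$ is \emph{proper over $T$} if it is universally closed over $T$. We need three standard facts.

\begin{itemize}
\item[(P1)] Let $\Sigma\subseteq T$ be closed with quasi-compact complement $j:T\setminus\Sigma\to T$. The objects of $\Dqc(T)$ supported in $\Sigma$ are generated, as a localising subcategory, by one perfect complex with support $\Sigma$ \cite[Theorem 6.8]{Rou}. One such object is the fibre $\Gamma_\Sigma$ of $\cO\to j_*\cO$.
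\item[(P2)] If $M$ is smooth and $E$ is a perfect generator of $\Dqc(M)$, then $E\boxtimes E$ generates $\Dqc(M\times M)$; see \cite[\S3.4]{BvdB} and \cite[Proposition 3.24]{BFN}. Hence the perfect complex $\delta_*\cO$ lies in the thick subcategory generated by $E\boxtimes E$ \cite{Nee}.
\item[(P3)] For $M$ smooth and $p:M\times T\to T$, the functor $p_*$ on $\Dqc$ has a right adjoint $p^\times$ \cite{Nee}. If $P$ is a perfect complex with support proper over $T$, then $p_*P$ is perfect. Indeed, for noetherian $T$ it has bounded coherent cohomology and finite Tor-dimension, and the general case follows by noetherian approximation \cite[3.20]{TT}.
\end{itemize}

\section{Finite rank and support}\label{sec:finite}

An adjunction will only tell us that the identity of a factorisation is homotopic to a map of finite rank. The first lemma turns this into a finite model, over any ring.

\begin{lemma}\label{lem:finite}
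Let $X$ be a matrix factorisation of $U$ over $A$. Suppose that $1_X$ is homotopic to a morphism $\varphi$ whose image lies in a finitely generated submodule. Then $X\oplus X[1]$ is homotopy equivalent to a finite-rank matrix factorisation.
\end{lemma}

\begin{proof}
Write $\varphi=ba$, where $a:X\to F$ and $b:F\to X$ are even module maps and $F$ is free of finite rank. Put $\psi=ab$ and $\partial=adb$. Since $\varphi$ commutes with $d$ we have
\[
\partial\psi=\psi\partial,\qquad \partial^2=U\psi^2,\qquad \partial a=a\varphi d,\qquad b\partial=\varphi db .
\]
Let $\theta$ be an odd symbol, and equip $X'=\bigwedge(\theta)\otimes X$ and $F'=\bigwedge(\theta)\otimes F$ with
\[
d_{X'}=\varphi d+(1-\varphi)\theta^*+U(1+\varphi)\theta,\qquad
d_{F'}=\partial+(1-\psi)\theta^*+U(1+\psi)\theta .
\]
Both operators square to $U$, and $a$ and $b$ intertwine them. Since $[d_{X'},\theta]=1-ba$ and $[d_{F'},\theta]=1-ab$, the factorisations $X'$ and $F'$ are homotopy equivalent.

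Conjugation by $1+\theta d$ sends $d$ to $d+2U\theta$ and sends $\theta^*$ to $\theta^*-d-U\theta$. It therefore sends $d+(1-\varphi)\theta^*$ to $d_{X'}$. So $X'$ is isomorphic to the cone of $1-\varphi$. This map is null-homotopic, so its cone is $X\oplus X[1]$.
\end{proof}

\begin{definition}
An object of $\D(T,U)$ is \emph{perfect} if, locally on $T$, it is a direct summand of a finite-rank matrix factorisation.
\end{definition}

\begin{proposition}\label{prop:perfect}
For $X\in\D(T,U)$ the following are equivalent.
\begin{enumerate}
\item $X$ is perfect.
\item $X$ has a dual $X^\vee\in\D(T,-U)$ for the tensor product, with structure maps $u_X:\cO\to X^\vee\otimes X$ and $v_X:X\otimes X^\vee\to\cO$.
\item There are $X'\in\D(T,-U)$, $u:\cO\to X'\otimes X$ and $v:X\otimes X'\to\cO$ with $(v\otimes1)(1\otimes u)=1_X$.
\end{enumerate}
If these hold and $T$ is affine, then $X\oplus X[1]$ is isomorphic to a finite-rank matrix factorisation.
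\end{proposition}

\begin{proof}
Clearly (ii) implies (iii). Assume (iii) and let $T$ be affine. Represent $X$ and $X'$ by matrix factorisations, and $u$ and $v$ by chain maps. As $u(1)$ is a finite sum of tensors, the image of $(v\otimes1)(1\otimes u)$ lies in a finitely generated submodule. Lemma~\ref{lem:finite} gives (i) and the last claim.

Assume (i). Duals exist locally, since $\HMF$ is idempotent complete. By induction we may suppose that $T=T_1\cup T_2$ and that $X|_{T_i}$ has a dual $X_i^\vee$. On $T_1\cap T_2$ both duals are identified with one object $X_{12}^\vee$, compatibly with the structure maps. Let $X^\vee$ be the fibre of
\[
j_{1*}X_1^\vee\oplus j_{2*}X_2^\vee\lto j_{12*}X_{12}^\vee,
\]
where the $j$ are the open immersions. It restricts to $X_i^\vee$ on $T_i$, and by Mayer-Vietoris the structure maps extend to maps $u,v$ on $T$. Both zigzag composites are locally identities, hence invertible. Precomposing $v$ with the inverse of the first makes that composite the identity. The second is then an invertible idempotent, so it is the identity too.
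\end{proof}

The \emph{support} of a perfect object $X$ is the set $\supp X$ of points $t\in T$ such that $X\otimes k(t)\neq0$ in $\D(\Spec k(t),U(t))$.

\begin{lemma}\label{lem:support}
The support is closed with quasi-compact complement, and $X$ vanishes on that complement. Supports commute with pullback, and
\[
\supp X^\vee=\supp X,\qquad \supp(X\otimes Y)=\supp X\cap\supp Y .
\]
For $T=\Spec A$, the support is the zero set of the ideal $\Ann X$ of elements of $A$ acting null-homotopically.
\end{lemma}

\begin{proof}
Over a field, a factorisation of a nonzero scalar is contractible, and a factorisation of zero is equivalent to its cohomology. This gives the statements on pullbacks, duals and tensor products.

For the rest we may assume, by Proposition~\ref{prop:perfect}, that $X$ is a finite-rank matrix factorisation over $A$. If its fibre at $t$ is contractible, lift a contraction to an odd map $\lambda$ near $t$. Then $[d,\lambda]$ is null-homotopic and invertible near $t$, so $X$ is contractible there. Hence the support is the zero set of $\Ann X$. Finally, $X$ is defined over a finitely generated subring of $A$. The support is pulled back from the spectrum of that noetherian ring, so its complement is quasi-compact.
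\end{proof}

\section{Evaluation and coevaluation}\label{sec:evcoev}

Let $M$ be smooth of relative dimension $n$, let $\Omega=\Omega_M$, and let $T$ be any scheme. We write
\[
p:M\times T\to T,\qquad q_1,q_2:M\times M\times T\to M\times T,\qquad \delta:M\times T\to M\times M\times T
\]
for the projections and the diagonal. The fundamental local isomorphism \cite[III.7]{Har} identifies the dual of the perfect complex $\delta_*\cO$ with $\delta_*\Omega^{-1}$. Let
\[
c:\delta_*\Omega^{-1}\lto\cO
\]
be the dual of $\cO\to\delta_*\cO$. Locally the diagonal is cut out by a sequence $t_1,\dots,t_n$ with Koszul resolution $K_0$, and this sequence trivialises $\Omega$. Up to a sign depending only on $n$, the map $c$ is then the map $\varepsilon:K_0[-n]\to\cO$ which extracts the coefficient of $\theta_1\cdots\theta_n$. Exchanging the two copies of $M$ acts by $-1$ on the conormal bundle, so it multiplies $c$ by $(-1)^n$.

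\subsection{Coevaluation}

Let $U$ be a function on $M\times M\times T$ with $\delta^*U=0$, and let $B\in\D(M\times M\times T,U)$. To a morphism $u:\cO\to\Omega^{-1}\otimes\delta^*B$ we associate
\[
\langle u\rangle:\ \delta_*\cO\xrightarrow{\ \delta_*u\ }\delta_*(\Omega^{-1}\otimes\delta^*B)\cong\delta_*\Omega^{-1}\otimes B\xrightarrow{\ c\otimes1\ }B .
\]

\begin{lemma}\label{lem:diagonal}
The map $u\mapsto\langle u\rangle$ is a bijection onto $\Hom(\delta_*\cO,B)$.
\end{lemma}

\begin{proof}
The map is a natural transformation between cohomological functors of $B$. By \v{C}ech resolution we may assume that $B$ is pushed forward from a small affine open. By adjunction and base change we may then work on that open. If it misses the diagonal, both sides vanish. Otherwise we may assume that the diagonal is cut out by $t_1,\dots,t_n$ as above, that $U=\sum t_iw_i$, and that $B$ is free.

By Lemma~\ref{lem:koszul}, $K_w$ represents $\delta_*\cO$, and the classes $u$ correspond bijectively to classes of cycles $\tilde u\in K_{-w}\otimes B[-n]$. The wedge product is a chain map $K_w\otimes K_{-w}\to K_0$. So $\alpha\mapsto\alpha\wedge\tilde u$ is a morphism $K_w\to K_0\otimes B[-n]$, and it lifts $\delta_*u$. Thus $\langle u\rangle$ is represented, up to a sign depending only on $n$, by
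\begin{equation}\label{eq:localcoev}
\alpha\longmapsto\varepsilon(\alpha\wedge\tilde u).
\end{equation}
The pairing $\varepsilon(-\wedge-)$ on the exterior algebra is perfect. Hence \eqref{eq:localcoev} defines an isomorphism of complexes $K_{-w}\otimes B[-n]\to\Hom(K_w,B)$.
\end{proof}

Now let $X:(M,W)\to(N,V)$ and $G:(N,V)\to(M,W)$ be $1$-morphisms, both regarded as objects on $M\times N$, and take $T=N$. A $2$-morphism $\Delta_M\to G*X$ is a morphism $\delta_*\cO\to q_1^*G\otimes q_2^*X$. By the lemma it equals $\coev_u:=\langle u\rangle$ for a unique
\[
u:\cO\lto\Omega^{-1}\otimes G\otimes X .
\]

\subsection{Evaluation}

By adjunction and base change, a $2$-morphism $X*G\to\Delta_N$ is the same as a morphism
\[
h:p_*(X\otimes G)\lto\cO_N .
\]
We denote this $2$-morphism by $\ev_h$. To construct such maps we use the natural transformation
\begin{equation}\label{eq:gamma}
\gamma:\ B\otimes\Omega^{-1}\cong q_{2*}(q_1^*B\otimes\delta_*\Omega^{-1})\xrightarrow{\ c\ }q_{2*}q_1^*B\cong p^*p_*B ,
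\end{equation}
defined for $B$ in $\D(M\times T,0)$ or in $\Dqc(M\times T)$. It commutes with base change in $T$. For $h:p_*B\to\cO_T$ we write
\[
\hat h=p^*h\circ\gamma:\ B\otimes\Omega^{-1}\lto\cO .
\]

\begin{proposition}\label{prop:trace}
Let $\Sigma\subseteq M\times T$ be closed, with quasi-compact complement, and proper over $T$. There is a morphism $\tr_\Sigma:p_*(\Gamma_\Sigma\otimes\Omega)\to\cO_T$ such that $\widehat{\tr}_\Sigma$ is the canonical map $\Gamma_\Sigma\to\cO$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:functors}(iv) we may work in $\Dqc$. Let $J=p^\times\cO_T$, with counit $\tr:p_*J\to\cO_T$. If $P$ is a perfect complex supported in $\Sigma$, then $p_*P$ is perfect by (P3). For every $C\in\Dqc(T)$ we have
\[
\Hom(C,p_*(P^\vee\otimes J))=\Hom(p^*C\otimes P,J)=\Hom(C\otimes p_*P,\cO).
\]
So $\tr$ induces an isomorphism $p_*(P^\vee\otimes J)\cong(p_*P)^\vee$.

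For a perfect complex $Q$ on $M\times M\times T$ consider the pairing
\[
q_{2*}(Q^\vee\otimes q_1^*J)\otimes q_{2*}Q\lto q_{2*}q_1^*J\cong p^*p_*J\xrightarrow{\ p^*\tr\ }\cO .
\]
The $Q$ for which this identifies the first factor with $\mathcal{H}om(q_{2*}Q,\cO)$ form a thick subcategory. By the previous paragraph, base change and the projection formula, it contains $q_1^*(P\otimes E)\otimes q_2^*E$. By (P2) it therefore contains $q_1^*P\otimes\delta_*\cO$. For this $Q$ we have $q_{2*}Q=P$ and $Q^\vee=q_1^*P^\vee\otimes\delta_*\Omega^{-1}$, and by the definition of $c$ the resulting isomorphism is
\[
1\otimes\widehat{\tr}:\ P^\vee\otimes J\otimes\Omega^{-1}\lto P^\vee .
\]
Thus the cone of $\widehat{\tr}$ is killed by tensoring with any perfect complex supported in $\Sigma$. By (P1) it is killed by tensoring with $\Gamma_\Sigma$.

It follows that $\Gamma_\Sigma\to\cO$ factors through $\widehat{\tr}$, by a map corresponding to some $b:\Gamma_\Sigma\otimes\Omega\to J$. Put $\tr_\Sigma=\tr\circ\,p_*b$. The claim follows from naturality of $\gamma$.
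\end{proof}

Suppose that $X$ is perfect and that $\Sigma=\supp X$ is proper over $N$. Since $X$ vanishes outside $\Sigma$, the map $X\otimes\Gamma_\Sigma\to X$ is an isomorphism. So $v_X$ lifts to
\[
\tilde v_X:\ X\otimes X^\vee\cong X\otimes X^\vee\otimes\Gamma_\Sigma\lto\Gamma_\Sigma .
\]

\begin{definition}\label{def:evcoev}
In this situation we put $X^\dagger=\Omega\otimes X^\vee$ and
\[
\widetilde\coev_X=\coev_{u_X},\qquad \widetilde\ev_X=\ev_h\quad\text{with}\quad h=\tr_\Sigma\circ\,p_*(\tilde v_X\otimes1_\Omega).
\]
Here we use a fixed isomorphism $\Omega^{-1}\otimes\Omega\cong\cO$ to identify $\Omega^{-1}\otimes X^\dagger$ with $X^\vee$.
\end{definition}

\section{Zorro moves}\label{sec:zorro}

We first compute the Zorro maps for arbitrary $X,G,u,h$ as in Section~\ref{sec:evcoev}.

\begin{lemma}\label{lem:zorro}
The Zorro maps of $\coev_u$ and $\ev_h$ are the following composites on $M\times N$:
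\begin{align}
X&\xrightarrow{\ 1\otimes u\ }X\otimes\Omega^{-1}\otimes G\otimes X\lto X,\label{eq:z1}\\
G&\xrightarrow{\ u\otimes1\ }\Omega^{-1}\otimes G\otimes X\otimes G\lto G.\label{eq:z2}
\end{align}
The last arrow of \eqref{eq:z1} applies $\hat h$ to the first three factors. The last arrow of \eqref{eq:z2} applies $(-1)^n\hat h$ to the first, third and fourth factors.
\end{lemma}

\begin{proof}
We indicate pullbacks by writing points $x,x'\in M$ and $y,y'\in N$. The $2$-morphism $X\to X*\Delta_M\to X*G*X$ is the cell
\[
X(x',y')\lto X(x,y')\otimes\delta_*\cO(x,x')\xrightarrow{\ 1\otimes\langle u\rangle\ }X(x,y')\otimes G(x,y)\otimes X(x',y),
\]
whose first arrow is the unit of $\delta^*\dashv\delta_*$. Applying $\ev_h$ and the unitor amounts to pushing forward in $x$, restricting to $y=y'$ and applying $h$. Restriction commutes with this pushforward, so the first Zorro map is
\[
X\cong q_{2*}(q_1^*X\otimes\delta_*\cO)\xrightarrow{\ \langle u\rangle\ }q_{2*}\big(q_1^*(X\otimes G)\otimes q_2^*X\big)\cong p^*p_*(X\otimes G)\otimes X\xrightarrow{\ p^*h\otimes1\ }X .
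\]
Now $\langle u\rangle$ is $\delta_*u$ followed by $c$. Since $q_2\delta=1$, the map $\delta_*u$ contributes $1\otimes u$. By the projection formula and \eqref{eq:gamma}, the map $c$ contributes $\gamma\otimes1$, with $B=X\otimes G$. This proves \eqref{eq:z1}.

In the same way the second Zorro map is
\[
G\cong q_{1*}(\delta_*\cO\otimes q_2^*G)\xrightarrow{\ \langle u\rangle\ }q_{1*}\big(q_1^*G\otimes q_2^*(X\otimes G)\big)\cong G\otimes p^*p_*(X\otimes G)\xrightarrow{\ 1\otimes p^*h\ }G .
\]
Here \eqref{eq:gamma} occurs with $q_1$ and $q_2$ exchanged. This multiplies $c$, and hence $\gamma$, by $(-1)^n$.
\end{proof}

\begin{proposition}\label{prop:sufficient}
If $X$ is perfect and $\supp X$ is proper over $N$, then the maps of Definition~\ref{def:evcoev} form an adjunction $X\dashv X^\dagger$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:trace} and naturality of $\gamma$ we have $\hat h=v_X$. So \eqref{eq:z1} is $(v_X\otimes1)(1\otimes u_X)=1_X$. The map \eqref{eq:z2} is the tensor product of an automorphism of $\Omega$ with $(1\otimes v_X)(u_X\otimes1)=1_{X^\vee}$. It is invertible, hence the identity.
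\end{proof}

\begin{proposition}\label{prop:necessary}
If $X$ has a right adjoint, then $X$ is perfect and $\supp X$ is proper over $N$.
\end{proposition}

\begin{proof}
Write the adjunction as $(G,\coev_u,\ev_h)$. As \eqref{eq:z1} is the identity, condition (iii) of Proposition~\ref{prop:perfect} holds with $X'=\Omega^{-1}\otimes G$. So $X$ is perfect. This argument applies to every $1$-morphism with a right adjoint, over every base ring.

Let $T=\Spec k'\to N$ be any morphism, and let $C$ be a closed subset of $\supp X_T\subseteq M\times T$. We must show that $p(C)$ is closed. Pull back $G$, $u$ and $h$ to $T$. The maps \eqref{eq:z1} and \eqref{eq:z2} remain identities, because $\gamma$ commutes with base change. By Lemma~\ref{lem:zorro} over the ring $k'$, the $1$-morphism $X_T:(M\times T,W)\to(T,V)$ has a right adjoint in $\LG^\infty_{k'}$.

Suppose first that the complement of $C$ in $M\times T$ is quasi-compact. Choose a perfect complex $P$ with support $C$ by (P1), and let $E$ be as in (P2). The perfect object $X_T^\vee\otimes P\otimes E$ is a $1$-morphism $(T,V)\to(M\times T,W)$ in $\LG_{k'}^\infty$. Its support is closed in the target, so it has a right adjoint by Proposition~\ref{prop:sufficient}. Its composite with $X_T$ is
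\[
p_*(B\otimes E),\qquad\text{where } B=X_T\otimes X_T^\vee\otimes P .
\]
This composite has a right adjoint, so it is perfect and has closed support.

We claim that this support is $p(C)$. The fibre at $t\in T$ is $p_*(B_t\otimes E)$, where $B_t$ is the pullback of $B$ to $M_{k(t)}$. If this fibre is zero, then $q_{2*}(q_1^*B_t\otimes Q)=0$ for $Q=E\boxtimes E$. By (P2) the same holds for $Q=\delta_*\cO$, which says that $B_t=0$. Conversely, if $B_t=0$ then the fibre is zero. Since $\supp B=C$, Lemma~\ref{lem:support} shows that $B_t=0$ exactly when $t\notin p(C)$. This proves the claim.

In general $C$ is a filtered intersection of closed subsets $C_i\subseteq\supp X_T$ with quasi-compact complements. The fibres of $p$ are quasi-compact, so $p(C)=\bigcap_ip(C_i)$, and this set is closed.
\end{proof}

Combining the two propositions and their transposes, we obtain the main result.

\begin{theorem}\label{thm:main}
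Let $k$ be a commutative ring and let $X:(M,W)\to(N,V)$ be any $1$-morphism of $\LG_k^\infty$.
\begin{enumerate}
\item $X$ has a right adjoint if and only if it is perfect and $\supp X$ is proper over $N$. In that case $X^\dagger=\Omega_M\otimes X^\vee$, with the adjunction maps of Definition~\ref{def:evcoev}.
\item $X$ has a left adjoint if and only if it is perfect and $\supp X$ is proper over $M$. In that case ${}^\dagger X=X^\vee\otimes\Omega_N$, with the transposed adjunction maps.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:adj}
The perfect $1$-morphisms whose support is proper over both source and target form a sub-bicategory $\LG_k^{\mathrm{adj}}$ containing all objects. It has left and right adjoints, and it contains every sub-bicategory of $\LG_k^\infty$ that has left and right adjoints.
\end{corollary}

\begin{proof}
These are the $1$-morphisms with both adjoints. That class contains the units and is closed under composition. It is closed under taking adjoints because $\supp X^\vee=\supp X$.
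\end{proof}

\begin{corollary}[Serre duality]
Let $X,Y\in\D(M,W)$ be perfect, with $\supp X$ proper over $k$. Then $R\Gamma(M,X^\vee\otimes Y)\in\HMF(k,0)$ is perfect, with dual $R\Gamma(M,Y^\vee\otimes X\otimes\Omega_M)$.
\end{corollary}

\begin{proof}
Compose the adjunctions for $Y:(\Spec k,0)\to(M,W)$ and $X^\vee:(M,W)\to(\Spec k,0)$.
\end{proof}

\section{Residue formulas}\label{sec:residues}

In this section $W\in R=k[x_1,\dots,x_n]$ and $V\in S=k[z_1,\dots,z_m]$ are arbitrary polynomials. We discuss right adjoints; the statements for left adjoints follow by transposition. A proper affine morphism is finite. So Theorem~\ref{thm:main}, Proposition~\ref{prop:perfect} and Lemma~\ref{lem:support} give the following.

\begin{corollary}\label{cor:poly}
An object $X\in\HMF(k[x,z],V-W)$ has a right adjoint if and only if it is a summand of a finite-rank matrix factorisation and, for each $i$, some monic polynomial $f_i\in S[x_i]$ acts null-homotopically on $X$.
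\end{corollary}

More generally, let $f_1,\dots,f_n\in k[x,z]$ be any sequence with $k[x,z]/(f)$ finite over $S$. This quotient is a relative complete intersection, so the $S$-linear residue $\Res[\,g\,\dx/f_1,\dots,f_n]\in S$ is defined; see \cite{Lip} and \cite[Appendix A]{Con}. The residue vanishes for $g\in(f)$, commutes with base change, and satisfies $\Res[\,\dx/(x_1-a_1),\dots,(x_n-a_n)]=1$. It also obeys the transformation law: if $f_j=\sum_it_ib_{ij}$, then $\Res[\,g\det(b)\,\dx/f]=\Res[\,g\,\dx/t]$.

For a polynomial or matrix $g$, write $g^{(i)}$ for the result of replacing $x_1,\dots,x_i$ by $x_1',\dots,x_i'$, and put
\[
t_i=x_i-x_i',\qquad \partial_{[i]}g=(g^{(i-1)}-g^{(i)})/t_i,\qquad w_i=\partial_{[i]}W .
\]
We represent the unit of $(\bA^n,W)$ by $K_w$ and the unit of $(\bA^m,V)$ by $S$.

\begin{theorem}\label{thm:residue}
Let $(X,d)$ be a finite-rank matrix factorisation of $V-W$ with homogeneous basis $\{e_a\}$. Let $f_i=[d,\lambda_i]$ for $1\le i\le n$ be null-homotopic polynomials such that $k[x,z]/(f)$ is finite over $S$. Then an adjunction $X\dashv X^\dagger=R[n]\otimes_RX^\vee$ is given by the map $X\otimes_RX^\dagger\to S$ of \eqref{eq:introev}, together with
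\begin{equation}\label{eq:explicitcoev}
K_w\lto X^\dagger\otimes_SX,\qquad
\alpha\longmapsto\sum_{a,b}(-1)^{(l+1)|e_b|+s}\big\{\partial_{[i_l]}d\cdots\partial_{[i_1]}d\big\}_{ba}\,e_a^*\otimes e_b .
\end{equation}
Here $\alpha$ is a monomial in the $\theta_i$, and $i_1<\dots<i_l$ and $s$ are defined by $\alpha\,\theta_{i_1}\cdots\theta_{i_l}=(-1)^s\theta_1\cdots\theta_n$.
\end{theorem}

\begin{proof}
Throughout, $\pm$ denotes a sign depending only on $n$.

\emph{Step 1: the coevaluation.} Put $D_i=\partial_{[i]}d$. From $d^2=V-W$ we get
\[
d^{(i-1)}D_i+D_id^{(i)}=-w_i=d^{(i)}D_i+D_id^{(i-1)} .
\]
On elements not involving $\theta_i$ this gives
\begin{align*}
(t_i\theta_i^*+w_i\theta_i+d^{(i-1)})(1-\theta_iD_i)&=(1-\theta_iD_i)\,d^{(i)},\\
(t_i\theta_i^*-w_i\theta_i+d^{(i)})(1+\theta_iD_i)&=(1+\theta_iD_i)\,d^{(i-1)} .
\end{align*}
Hence the mutually inverse operators
\[
\tau=(1-\theta_1D_1)\cdots(1-\theta_nD_n),\qquad \tau^{-1}=(1+\theta_nD_n)\cdots(1+\theta_1D_1)
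\]
define chain maps $X(x')\to K_w\otimes X(x)$ and $X(x)\to K_{-w}\otimes X(x')$. Both reduce to the identity modulo the $\theta_i$. So $\tau$ represents the inverse unitor, and $\tau^{-1}$ is a cycle lifting $u_X$. By \eqref{eq:localcoev}, the map $\alpha\mapsto\varepsilon(\alpha\wedge\tau^{-1})$ is $\pm\coev_{u_X}$. We have
\[
\tau^{-1}=\sum_{i_1<\dots<i_l}\theta_{i_1}\cdots\theta_{i_l}D_{i_l}\cdots D_{i_1},
\]
and the matrix unit $e_b\circ e_a^*$ corresponds to $(-1)^{|e_a||e_b|}e_a^*\otimes e_b$. So this map is \eqref{eq:explicitcoev}.

\emph{Step 2: the evaluation.} Let $P$ be the exterior algebra over $k[x,z]$ on odd symbols $\xi_1,\dots,\xi_n$, with differential $\sum_jf_j\xi_j$. Let $\mathrm{pr}:P\to k[x,z]$ be the projection to $\xi$-degree zero. Let $r:P[n]\to S$ be the residue of the coefficient of $\xi_1\cdots\xi_n$, with denominators $f$. Both are chain maps. We claim that $\hat r=\pm\mathrm{pr}$.

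Put $\beta_j=\sum_i(\partial_{[i]}f_j)\theta_i\in K_0$, so that the differential of $\beta_j$ is $f_j(x)-f_j(x')$. Multiplication by $\prod_j(1+\xi_j\beta_j)$ is then a chain map $P(x')\to K_0\otimes P(x)$. It is a section of the projection, so it represents the first isomorphism in \eqref{eq:gamma}. The component of this product in top $\theta$-degree is $\pm\det(\partial_{[i]}f_j)\,\theta_1\cdots\theta_n\,\xi_1\cdots\xi_n$. Therefore
\[
\hat r=\pm\Res\left[\frac{\det(\partial_{[i]}f_j)\,\dx}{f_1,\dots,f_n}\right]\cdot\mathrm{pr} .
\]
Modulo the $f_j(x')$ we have $f_j(x)=\sum_it_i\,\partial_{[i]}f_j$. By base change and the transformation law, the residue is congruent to $1$ modulo the $f_j(x')$. These act null-homotopically on $P(x')$, and the claim follows.

As in \cite[\S4]{DM}, the homotopies give a splitting: the operator $\sigma=(1+\xi_1\lambda_1)\cdots(1+\xi_n\lambda_n)$ satisfies $[d,\sigma]=-\sum_jf_j\xi_j\,\sigma$. So $\varphi\mapsto(1\otimes\str)(\sigma\varphi)$ is a chain map $\tilde v:\End X\to P$ with $\mathrm{pr}\circ\tilde v=\str=v_X$. Its top coefficient is $\pm\str(\lambda_1\cdots\lambda_n\varphi)$. The isomorphism $X\otimes X^\dagger\cong(\End X)[n]$ contributes the sign $(-1)^{n|\eta|}$ on $\eta\otimes\nu$. Thus \eqref{eq:introev} is $h=\pm r\circ\tilde v$, and $\hat h=\pm v_X$ by the claim and naturality of $\gamma$.

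\emph{Step 3: the sign.} By Lemma~\ref{lem:zorro}, the first Zorro map is $\pm1_X$ and the second is invertible. It suffices to find the sign in one example for each $n$. Substituting $\tau$, \eqref{eq:explicitcoev} and \eqref{eq:introev}, the first Zorro map is
\[
\Res\left[\frac{\varepsilon(\tau^{-1}\lambda_1\cdots\lambda_n\tau)\,\dx}{f_1,\dots,f_n}\right].
\]
Take $k=S=\bZ$ and $W=V=0$. Let $X$ be the Koszul complex on odd symbols $\psi_i$ with $d=\sum x_i\psi_i^*$, whose cohomology is $\bZ$. Take $f_i=x_i$ and $\lambda_i=\psi_i$. Then $D_i=\psi_i^*$ and $\tau^{-1}\lambda_i\tau=\psi_i+\theta_i$. The numerator is $\dx$ and the residue is $1$, so the sign is $+$.
\end{proof}

When $W$ satisfies the hypotheses of \cite{CM} we may take $f_i=\partial_{x_i}W$ and $\lambda_i=-\partial_{x_i}d$. Then \eqref{eq:explicitcoev} is formula (1.2) of \cite{CM}, and \eqref{eq:introev} is the map $\widetilde\ev_0$ of \cite[\S5.2]{CM}, from which the evaluation into the Koszul unit is obtained by lifting.

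\section{Pivotality}\label{sec:pivotal}

In $\LG_k^{\mathrm{adj}}$ the two adjoints of $X$ are twists of the same object $X^\vee$. The two mates of a $2$-morphism $\varphi:X_1\to X_2$ are likewise twists of $\varphi^\vee$, because $(\varphi^\vee\otimes1)u_{X_2}=(1\otimes\varphi)u_{X_1}$. Pivotality is the statement that this identification also respects composition.

Let $X:M\to N$ and $Y:N\to L$ be in $\LG_k^{\mathrm{adj}}$, and put $H=\pi_*(X^\vee\otimes\Omega_N\otimes Y^\vee)$ on $M\times L$. Uniqueness of adjoints gives isomorphisms
\[
\mathscr R:(Y*X)^\dagger\lto X^\dagger*Y^\dagger\cong\Omega_M\otimes H,\qquad
\mathscr L:{}^\dagger(Y*X)\lto{}^\dagger X*{}^\dagger Y\cong H\otimes\Omega_L .
\]

\begin{proposition}\label{prop:pivotal}
There is a single isomorphism $\chi:(Y*X)^\vee\to H$ with $\mathscr R=1_{\Omega_M}\otimes\chi$ and $\mathscr L=\chi\otimes1_{\Omega_L}$.
\end{proposition}

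\begin{proof}
Let $q_1,q_2:M\times N\times N\times L\to M\times N\times L$ be the projections, let $\delta_N$ be the diagonal, and put
\[
B=q_1^*(X^\vee\otimes\Omega_N\otimes Y^\vee)\otimes q_2^*(Y\otimes X).
\]
The product $u_X\otimes u_Y$ is a map $\cO\to\Omega_N^{-1}\otimes\delta_N^*B$, and we form
\[
\cO\lto\delta_{N*}\cO\xrightarrow{\ \langle u_X\otimes u_Y\rangle\ }B .
\]
By base change and the projection formula, this is a map $\zeta:\cO\to H\otimes(Y*X)$ on $M\times L$.

The coevaluation $\Delta_M\to X^\dagger*Y^\dagger*Y*X$ of the composite adjunction is a cell on $M\times M\times N\times N\times L$. By definition it restricts to the intersection of the two diagonals, applies $u_X\otimes u_Y$ there, and then applies the maps $c$ for $M$ and for $N$. These last two maps act on different tensor factors. Applying the one for $N$ first shows that the cell is $\coev_\zeta$.

The isomorphism $\mathscr R$ carries $\coev_{u_{Y*X}}$ to this coevaluation. Write $\mathscr R=1\otimes\chi$. The uniqueness in Lemma~\ref{lem:diagonal} gives
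\[
(\chi\otimes1)\circ u_{Y*X}=\zeta ,
\]
and this equation determines $\chi$. Transposition exchanges the roles of $X$ and $Y$. It leaves $B$ and $\zeta$ unchanged, since in both cases the duals are pulled back along $q_1$. So the same equation determines the isomorphism underlying $\mathscr L$.
\end{proof}

This is the analogue of graded pivotality \cite[\S7]{CM}, in a form that does not require $\Omega_M^{\otimes2}$ to be trivial.

\section{Critical loci}\label{sec:critical}

We now ask for which models every perfect defect has an adjoint. Let $\Crit(W)\subseteq M$ be the zero scheme of $\mathrm dW\in\Gamma(M,\Omega^1_{M/k})$.

\begin{theorem}\label{thm:objects}
For an object $(M,W)$ of $\LG^\infty_k$ the following are equivalent.
\begin{enumerate}
\item The morphism $W:\Crit(W)\to\bA^1_k$ is proper.
\item For every $k$-algebra $k'$, every perfect $1$-morphism of $\LG^\infty_{k'}$ with source $(M_{k'},W)$ has a right adjoint.
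\item For every $k$-algebra $k'$, every perfect $1$-morphism of $\LG^\infty_{k'}$ with target $(M_{k'},W)$ has a left adjoint.
\end{enumerate}
If $k$ is a field of characteristic zero, these hold if and only if $\Crit(W)$ is proper over $k$, and it suffices to take $k'=k$.
\end{theorem}

\begin{proof}
Condition (i) is stable under base change and under $W\mapsto-W$. By transposition it is enough to compare (i) and (ii).

Assume (i) and let $X:(M,W)\to(N,V)$ be perfect. Locally $X\oplus X[1]$ is a finite-rank matrix factorisation. Differentiating $d^2=V-W$ along a local vector field $\partial$ on $M$ shows that $\partial W$ acts null-homotopically. Also $V-W$ vanishes at every point of the support. So $\supp X$ is a closed subset of $\Crit(W)\times_{\bA^1}N$, which is proper over $N$. Theorem~\ref{thm:main} gives (ii).

Assume (ii). We check the valuative criterion. Let $A$ be a $k$-algebra which is a valuation ring, with fraction field $F$. Let $x$ be an $F$-point of $\Crit(W)$ with $s=W(x)\in A$, and let $C\subseteq M_A$ be its scheme-theoretic closure. If an affine open $M'\subseteq M_A$ meets $C$, then the ring of $C\cap M'$ is a finitely generated $A$-subalgebra of $F$. It therefore equals $A[1/a]$ for some $a\in A$. So $C\cap M'$ is a section of the smooth morphism $M'[1/a]\to\Spec A[1/a]$, and $C$ is locally cut out by a sequence $t_i$ as in Lemma~\ref{lem:koszul}.

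The function $s-W$ vanishes on $C$, so locally $s-W=\sum t_iw_i$. Hence $\cO_C$ is a perfect $1$-morphism $(M_A,W)\to(\Spec A,s)$, locally isomorphic to $K_w$. At $x$ the $\mathrm dt_i$ are independent and $\mathrm dW=0$, so all $w_i$ vanish there. Thus the support of $\cO_C$ contains $x$, and equals $C$. By (ii) and Theorem~\ref{thm:main}, the image of $C$ in $\Spec A$ is closed, so it contains the closed point. One of the elements $a$ above is then a unit, and $x$ extends to an $A$-point. This point lies in the closed subscheme $\Crit(W)$, which proves (i).

Finally let $k$ be a field of characteristic zero. On each reduced irreducible component $C$ of $\Crit(W)$, the function $W$ is algebraic over $k$. So $W$ has finite image on $\Crit(W)$, and (i) says that $\Crit(W)$ is proper. Suppose that some $C$ is not proper. Let $s=W|_C$ and $N=\Spec k(s)$, and embed $C$ in the regular scheme $M\times N$. Then $\cO_C$ is a perfect factorisation of $s-W$, by the finite resolutions of Appendix~\ref{app}. As $C$ is generically smooth, the argument above puts its generic point in the support. So $\cO_C:(M,W)\to(N,s)$ has no right adjoint.
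\end{proof}

In particular, the models satisfying (i), with all perfect factorisations as $1$-morphisms, form a bicategory with adjoints. For a polynomial, (i) says that $k[x]/(\partial W)$ is a finite $k[W]$-module. Over $\mathbb C$ this is the hypothesis of \cite{CM}. Over other rings it is weaker.

\begin{example}
The following polynomials satisfy (i), but their Jacobi rings are not finite over $k$.
\begin{itemize}
\item $W=x^a$ over $\bZ$, for $a\ge2$.
\item $W=x^a+y^b$ over $\bZ$, for coprime $a,b\ge2$. In the Jacobi ring $ax^a=by^b=0$, so $x^a$ and $y^b$ are integer multiples of $W$.
\item $W=tx^2-x$ over $\mathbb C[t]$. In the Jacobi ring $x=-2W$. As $t\to0$ the critical point escapes to infinity, but so does the critical value.
\end{itemize}
\end{example}

\begin{example}
Let $\phi:M\to N$ be a morphism and let $W=\phi^*V$. The structure sheaf of the graph of $\phi$ is a perfect $1$-morphism $(M,W)\to(N,V)$. It is locally a Koszul factorisation whose $w_i$ restrict on the graph to the partial derivatives of $V$. Its support is therefore $\phi^{-1}(\Crit V)$. It always has a left adjoint, and it has a right adjoint if and only if $\phi^{-1}(\Crit V)\to N$ is proper. For instance, the graph of the finite map $\bA^n\to\bA^n$ given by the elementary symmetric functions has both adjoints, for every $V$ and over every ring.

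Taking $\phi=1$ shows that $\supp\Delta_M=\Crit(W)$. So the diagonal, regarded as a $1$-morphism from $(M\times M,W(x')-W(x))$ to $(\Spec k,0)$, has a right adjoint if and only if $\Crit(W)$ is proper over $k$. This is the adjoint needed for full dualisability in \cite{CMM}.
\end{example}

\appendix

\section{Derived functors}\label{app}

Here we prove Proposition~\ref{prop:functors}. The methods are those of \cite{EP}.

\emph{Admissible sheaves.} If two terms of a short exact sequence are admissible, so is the third. A smooth $A$-algebra is flat and countably presented as a module, so it has projective dimension at most one \cite{Jen}. A quotient of $A$ defining a section of a smooth morphism is a perfect $A$-module. So restriction of scalars along the morphisms in (iii) preserves admissibility. This includes open immersions, and the \v{C}ech complex then shows that admissibility can be tested on one affine cover $T_1,\dots,T_r$.

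\emph{Resolutions.} Every quasi-coherent sheaf $F$ is a quotient of a flat admissible sheaf. Indeed, suppose that $F$ is already flat and admissible on $T_1,\dots,T_{i-1}$. Let $j:T_i\to T$ be the inclusion, choose a surjection $P\to j^*F$ from a free module, and let $Q$ be its kernel. Then $F\times_{j_*j^*F}j_*P$ is an extension of $F$ by $j_*Q$, and it restricts to $P$ on $T_i$. For $l<i$ the sheaf $Q$ is flat and admissible on $T_i\cap T_l$, so the extension is flat and admissible on $T_l$. Now use induction on $i$.

If a graded sheaf $F$ maps onto a factorisation $X$, then so does the factorisation $F\oplus F[1]$ with differential given by $1$ and $U$. Iterating gives a finite resolution of $X$ by flat factorisations. On an affine scheme we may use projective factorisations. These may be taken finitely generated if $X$ is finitely generated and the ring is regular.

\emph{Proof of (i).} The totalisation of a bounded exact complex is null, because $\Hom(P,-)$ is exact for $P$ projective. Suppose that $X$ satisfies the defining condition for null objects on one affine $\Spec A$. Let $Q\to X$ be the totalisation of a finite projective resolution there. Then $\Hom(Q,Q)$ is acyclic, so $Q$ is contractible. Hence $X$ is homotopy equivalent to the totalisation of a bounded exact complex, whose terms are flat if $X$ is flat.

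The condition is therefore preserved by restriction to smaller affines, by the restrictions of scalars above, and by tensoring with flat factorisations. For flat $X$ it is preserved by every base change. The map $X\to\check C(X)$ to the totalised \v{C}ech complex has null cone, so being null is local. On an affine scheme, projective factorisations are left orthogonal to null objects and resolve all objects. Each becomes free after adding a large contractible free factorisation. This gives $\D(\Spec A,U)\simeq\HMF(A,U)$.

\emph{Proof of (ii).} Flat resolutions identify $\D(T,U)$ with the quotient of the homotopy category of flat factorisations by the flat null objects. By the above, tensor products and pullbacks descend to these quotients.

\emph{Proof of (iii).} Call $X$ acyclic for $f$ if the higher direct images of its underlying sheaf vanish. This always holds for $\check C(X)$. For such $X$, the pushforward of the \v{C}ech complex is a finite resolution of $f_*X$. Hence $f_*X$ is admissible, and it is null if $X$ is null. So $X\mapsto f_*\check C(X)$ defines the derived functor.

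Let $Y$ be flat and let $X$ be acyclic for $f$. Both $\Hom_\D(f^*Y,X)$ and $\Hom_\D(Y,f_*X)$ are the colimit of the groups of homotopy classes
\[
\Hom(f^*Y',X')=\Hom(Y',f_*X').
\]
The colimit runs over maps $Y'\to Y$ and $X\to X'$ with null cones, where $Y'$ is flat and $X'$ is acyclic for $f$. This gives the adjunction.

For flat $X$, the projection formula with a flat second factor holds term by term for $f_*\check C(X)$, and so does base change. In a Tor-independent square, a flat resolution of $f_*\check C(X)$ stays exact after pullback, so the termwise pullback is the derived one.

\emph{Proof of (iv).} We identify $\Dqc(T)$ with the derived category of quasi-coherent sheaves \cite[Corollary 5.5]{BN}. Suppose that a bounded complex is locally quasi-isomorphic to a bounded complex of admissible sheaves. Resolve it by a bounded above complex of flat admissible sheaves, and truncate far to the left using a cokernel. That cokernel is admissible by the two-out-of-three property. This applies to perfect complexes and to the middle terms of roofs. So the subcategory in (iv) contains the perfect complexes, and it is the quotient of the homotopy category of bounded admissible complexes by the acyclic ones. Acyclic complexes become null modulo $2$ by (i). The operations are computed on both sides by the same flat and \v{C}ech resolutions. \qed

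\end{document}
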